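\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\agot}{\mathfrak{a}}
\newcommand{\lgot}{\mathfrak{l}}
\newcommand{\Pg}{\mathfrak{P}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\Sr}{{\rm S}}
\newcommand{\U}{{\rm U}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\cri}{{\rm cri}}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
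\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\Large\bf The Feigin--Frenkel theorem for Takiff algebras\\
and other non-reductive Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\q$ be a finite-dimensional complex Lie algebra with $\ind\q$ homogeneous symmetric
invariants whose differentials are independent outside a subset of codimension two.
We prove an analogue of the Feigin--Frenkel theorem for all Takiff algebras $\q_\ell$ with
$\ell\geqslant 1$, with explicit generators of the center. We prove it for $\q$ itself when the
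singular set of $\q^*$ has codimension at least three. Truncated polynomials can be replaced
by commutative Frobenius algebras, and for simple $\q$ we find the center at every level.
Finally, we show that the theorem does not extend to all Lie algebras:
a Lie algebra of dimension $30$ has an invariant which is not the symbol
of a Segal--Sugawara vector at any level.
\end{abstract}

\section{Introduction}
\label{sec:int}

Given a finite-dimensional Lie algebra $\q$ over $\CC$ and an integer $\ell\geqslant 0$,
the {\em Takiff algebra} $\q_\ell$ is the Lie algebra $\q\ot\CC[v]/(v^{\ell+1})$.
When $\q=\g$ is simple, the invariants in the symmetric algebra $\Sr(\g_\ell)$ form
a polynomial algebra by the work of Takiff~\cite{t} and Ra\"{\i}s and Tauvel~\cite{rt};
Macedo and Savage~\cite{ms} treated several variables $v$.
Panyushev and Yakimova~\cite{py:ta} found that simplicity can be replaced by the following
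condition, where $\ind\q$ is the index of $\q$.
\begin{itemize}
\item[(P)] There are homogeneous $H_1,\dots,H_n\in\Sr(\q)^\q$ with $n=\ind\q$ whose
differentials are linearly independent outside a closed subset of $\q^*$ of codimension
at least two.
\end{itemize}
Apart from reductive Lie algebras, it holds for the nilradicals of Borel subalgebras,
the canonical truncations of Frobenius Lie algebras and many semidirect products;
see \cite[Secs~3 and 4]{py:ta}.

The affine version of the problem concerns the center $\z(\wh\q)$ of the affine vertex algebra
of $\q$ at the critical level, whose elements are called Segal--Sugawara vectors.
For a simple Lie algebra, Feigin and Frenkel~\cite{ff} (see also \cite{f})
proved that every classical invariant is the symbol of such a vector:
\begin{equation}\label{grz}
\gr\z(\wh\q)=\Sr\big(t^{-1}\q[t^{-1}]\big)^{\q[t]}.
\end{equation}
It follows that the center is freely generated by the translates of $\ind\q$ vectors.
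Arakawa and Premet~\cite{ap} derived the same conclusion for those centralizers of nilpotent
elements which admit a good generating system and whose singular set has codimension at least two.
Molev~\cite[Theorem~4.4]{m} proved it for $\g_\ell$ with $\g$ simple and $\ell\geqslant 1$, by
constructing generators from a matrix presentation of $\g$. Each of these results starts from a
simple Lie algebra.

Our main result, Theorem~\ref{thm:main}, shows that (P) is all that is needed for
the Feigin--Frenkel theorem to hold for $\q_\ell$ with $\ell\geqslant 1$. It also covers
the harder case $\ell=0$, provided that the singular set of $\q^*$ has codimension at least three.
This case contains the theorems of \cite{ff} and \cite{m} on the structure of the center,
and our proof uses neither. The theorem is stated for the Lie algebras $\q\ot A$, where $A$ is
a commutative Frobenius algebra.

For simple $\g$ we then describe the center for $\g\ot A$ at an arbitrary level
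(Theorem~\ref{thm:level}). It is always a polynomial algebra and, in contrast to the case of $\g$,
it can be nontrivial away from the critical level. We also solve Vinberg's quantization problem
for regular shifts (Corollary~\ref{cor:vin}), which confirms the expectation stated
for $\g_\ell$ in the introduction to \cite{m}.

By analogy with the Duflo theorem, one would like \eqref{grz} to hold for every
finite-dimensional Lie algebra. We prove that this is false, even when the singular set
has codimension three (Theorem~\ref{thm:counter}). We have not been able to decide whether
(P) alone implies \eqref{grz} for $\ell=0$. In particular, we do not recover
the theorem of \cite{ap} for centralizers whose singular set has codimension exactly two.

For $\ell\geqslant 1$ the generators are the symmetrizations of the Ra\"{\i}s--Tauvel invariants.
For $\ell=0$ symmetrization is not sufficient even in the simple case, where
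it was studied by Yakimova~\cite{y}. We therefore consider the successive obstructions to lifting
an invariant, which are cocycles of $\q[t]$; cf.~\cite{ft} for the cohomology of the vacuum module
in the simple case. The key step is Proposition~\ref{prop:obs}: for {\em every} Lie algebra these
cocycles vanish on the stabilizers of regular points. Its proof applies Feigin's semi-infinite
complex~\cite{fe} to a polarization depending on $t$, which takes over the role of the
Borel subalgebra and the Wakimoto modules in \cite{ff}. A relative Poincar\'e lemma in the
spirit of Saito~\cite{s} and Malgrange~\cite{ma} then shows that the cocycles are coboundaries.

\section{Symmetric invariants}
\label{sec:inv}

We regard $\Sr(\q)$ as the algebra of polynomial functions on $\q^*$, so that
$dH(\xi)\in\q$ for $H\in\Sr(\q)$ and $\xi\in\q^*$. If $H$ is invariant, then $dH(\xi)$
belongs to the stabilizer $\q^\xi$ of $\xi$. The {\em index} $\ind\q$ is the minimal value of
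$\dim\q^\xi$. The points where it is attained are {\em regular}, and the others are
{\em singular}. One says that $\q$ has the {\em codim-$k$ property} if the singular set has
codimension at least $k$. Reductive Lie algebras satisfy (P) and have the codim-3
property~\cite{k}. Under condition (P) we set
\[
\omega=dH_1\wedge\dots\wedge dH_n.
\]
The next two lemmas are essentially known; see \cite{ppy}, \cite{py:as} and \cite{py:ta}.

\begin{lem}\label{lem:basic}
Suppose that $\q$ satisfies {\rm (P)}.
\begin{itemize}
\item[\rm(i)] Every polynomial $f$ with $df\wedge\omega=0$ belongs to $\CC[H_1,\dots,H_n]$.
In particular, the $H_i$ are algebraically independent generators of $\Sr(\q)^\q$.
\item[\rm(ii)] If $\q$ has the codim-$2$ property, then $\omega$ vanishes exactly at the singular
points, and $\sum_i\deg H_i=(\dim\q+n)/2$.
\end{itemize}
\end{lem}

\begin{proof}
By \cite[Theorem~1.1]{ppy}, homogeneous polynomials whose differentials are independent outside
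a subset of codimension two generate an algebraically closed subalgebra of the polynomial algebra.
This gives (i), since the $dH_i(\xi)$ span $\q^\xi$ for generic $\xi$.
For (ii), put $k=(\dim\q-n)/2$ and contract the $k$-th power of the Poisson bivector with
a constant volume form. The resulting $n$-form vanishes at the singular points and spans
$\Lambda^n\q^\xi$ at each regular $\xi$. So it is a rational multiple of $\omega$.
Neither form vanishes on a divisor, hence the ratio is a nonzero constant.
Comparing degrees we get $k=\sum_i(\deg H_i-1)$.
\end{proof}

Throughout the paper $A$ is a {\em commutative Frobenius algebra}: a finite-dimensional
commutative unital algebra with a linear form $\epsilon$ such that the pairing $\epsilon(ab)$ is
non-degenerate. It is a direct product of local Frobenius algebras. The basic example is
$\CC[v]/(v^{\ell+1})$, where $\epsilon$ takes the coefficient of $v^\ell$.
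Set $\q_A=\q\ot A$ and use $\epsilon$ to identify its coadjoint module with $\q^*\ot A$.
For $H\in\Sr(\q)$ and $a\in A$ define $H^a\in\Sr(\q_A)$ by
\[
H^a(\xi)=\epsilon\big(a\,H(\xi)\big),\qquad \xi\in\q^*\ot A.
\]
Then
\begin{equation}\label{dha}
dH^a(\xi)=a\,dH(\xi)\in\q_A.
\end{equation}
If $H$ is invariant, this element stabilizes $\xi$, and so $H^a$ is invariant.

\begin{lem}\label{lem:curr}
If $\q$ satisfies {\rm (P)}, then so does $\q_A$, with the invariants $H_i^a$, where
$a$ runs over a basis of $A$. A point of $\q^*\ot A$ is regular if its reductions modulo all
maximal ideals of $A$ are regular. In particular, the codim-$k$ property passes from $\q$ to $\q_A$.
\end{lem}

\begin{proof}
We may assume that $A$ is local. Let $\ol\xi\in\q^*$ be the reduction of $\xi$.
If $\ol\xi$ is regular, the $A$-linear map $X\mapsto(\ad^*X)\xi$ has an invertible minor
of size $\dim\q-n$. Hence the stabilizer of $\xi$ has dimension at most $n\dim A$.
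If $\omega(\ol\xi)\ne0$, the $dH_i(\xi)$ are part of an $A$-basis of $\q_A$.
By \eqref{dha}, the $n\dim A$ elements $dH_i^a(\xi)$ of the stabilizer are then linearly
independent. Thus $\ind\q_A=n\dim A$, and all claims follow.
\end{proof}

Write $x[r]=x\,t^r$ and consider the $\q[[t]]$-module
\[
\Sc=\Sr\big(\q((t))/\q[[t]]\big)\cong\Sr\big(t^{-1}\q[t^{-1}]\big),
\]
with homogeneous components $\Sc^d$. The pairing $\Res\langle\xi,X\rangle$ identifies $\Sc$
with the algebra of polynomials in the coefficients of $\xi\in\q^*[[t]]$.
Let $H[-1]$ be the image of $H\in\Sr(\q)$ under $x\mapsto x[-1]$, and let $T$ be the derivation
$x[r]\mapsto-r\,x[r-1]$. Then $T^sH[-1]/s!$ is the coefficient of $t^s$ in $H(\xi)$.
The functions of $\xi$ modulo $t^M$ form a submodule $\Sc_M$ isomorphic to $\Sr(\q_B)$ with
$B=\CC[t]/(t^M)$. Applying the two lemmas to these algebras we get the following.

\begin{cor}\label{cor:jets}
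If $\q$ satisfies {\rm (P)}, the elements $T^sH_i[-1]$ with $s\geqslant0$ and
$1\leqslant i\leqslant n$ are algebraically independent generators of $\Sc^{\q[t]}$.
\qed
\end{cor}

We will also need to know that certain cocycles are trivial.

\begin{prop}\label{prop:cob}
Suppose that $\q$ satisfies {\rm (P)} and has the codim-$3$ property. Let $c:\q\to\Sr(\q)$ be
a $1$-cocycle such that $c(x)(\xi)=0$ for all $\xi$ in a dense open subset of $\q^*$ and all
$x\in\q^\xi$. Then there is $f\in\Sr(\q)$ with $c(x)=x\cdot f$ for all $x\in\q$.
\end{prop}

\begin{proof}
Let $U$ be the set of regular points. By Lemma~\ref{lem:basic}(ii), the vector fields
$\partial_x:f\mapsto x\cdot f$ span the subbundle $\bigcap_i\ker dH_i$ of the tangent bundle
of $U$, whose fiber at $\xi$ is $\q/\q^\xi$. The hypothesis on $c$ extends to $U$ by continuity,
so $c$ defines a section of the dual bundle $\Omega^1_U/\bigoplus_i\Oc_U\,dH_i$.
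The complement of $U$ has codimension at least three, hence $H^1(U,\Oc_U)=0$.
Therefore the section lifts to a $1$-form $\alpha$ on $U$, which extends to a polynomial
form on $\q^*$. We have $\alpha(\partial_x)=c(x)$, and the cocycle condition reads
$d\alpha(\partial_x,\partial_y)=0$, that is, $d\alpha\wedge\omega=0$.

It remains to show that any polynomial $1$-form with $d\alpha\wedge\omega=0$ can be written as
\begin{equation}\label{relex}
\alpha=df+\sum_i g_i\,dH_i
\end{equation}
with polynomials $f$ and $g_i$; cf.~\cite{ma}. We may take $\alpha$ homogeneous and
use induction on its degree. Saito's lemma~\cite{s} states that a $k$-form annihilated by
$\omega\wedge{}$ lies in the ideal generated by the $dH_i$, provided $k$ is less than the
codimension of the zero set of $\omega$. Taking $k=2$ we get
$d\alpha=\sum_i dH_i\wedge\alpha_i$ with homogeneous $\alpha_i$ of smaller degree.
Differentiating and multiplying by all $dH_j$ with $j\ne i$ gives $d\alpha_i\wedge\omega=0$.
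By induction, $\alpha_i=df_i+\sum_jg_{ij}\,dH_j$. Hence
\[
d\Big(\alpha+\sum_if_i\,dH_i\Big)=\sum_{i<j}h_{ij}\,dH_i\wedge dH_j,\qquad h_{ij}=g_{ij}-g_{ji}.
\]
Differentiating again we find in the same way that $dh_{ij}\wedge\omega=0$. So the $h_{ij}$ are
polynomials in $H_1,\dots,H_n$, and the right hand side is the pullback of a closed form on $\CC^n$.
It thus equals $d\gamma$ for a polynomial combination $\gamma$ of the $dH_i$.
The form $\alpha+\sum_if_i\,dH_i-\gamma$ is closed, hence exact, and \eqref{relex} follows.
\end{proof}

\section{Segal--Sugawara vectors for Takiff algebras}
\label{sec:sym}

A {\em level} is an invariant symmetric bilinear form $\kappa$ on $\q$. It defines the Lie algebra
$\wh\q=\q[t,t^{-1}]\oplus\CC K$, where $K$ is central and
\[
\big[x[r],y[s]\big]=[x,y][r+s]+r\,\delta_{r,-s}\,\kappa(x,y)K.
\]
The {\em vacuum module} $V_\kappa(\q)$ is freely generated by a vector $\vac$ subject to
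$\q[t]\vac=0$ and $K\vac=\vac$. The action extends to Laurent series $X,Y\in\q((t))$,
with the cocycle $\Res\kappa(X',Y)$, where the prime stands for $d/dt$.
As a vector space, $V_\kappa(\q)$ is $\U\big(t^{-1}\q[t^{-1}]\big)$. The canonical filtration
$V_{\leqslant d}$ is stable under $\q[[t]]$, and the associated graded module is $\Sc$.

The vacuum module is a vertex algebra. Its center $\z_\kappa(\wh\q)$ consists of the
{\em Segal--Sugawara vectors}, that is, the vectors annihilated by $\q[t]$. It is a commutative
$T$-stable subalgebra of $\U\big(t^{-1}\q[t^{-1}]\big)$; see \cite[Sec.~2]{ap} and \cite{f}.
A family of Segal--Sugawara vectors is a {\em complete set} if its translates by $T^s$ with
$s\geqslant0$ are algebraically independent generators of the center. The {\em critical level} is
\[
\kappa_\cri(x,y)=-\tfrac12\tr(\ad x\,\ad y),
\]
and at this level we write $V_\cri(\q)$ and $\z(\wh\q)$. For $\g_\ell$ it is the level
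$-(\ell+1)h^\vee$ of \cite{m}. Denote by $\varpi$ the symmetrization map from the symmetric algebra
of a Lie algebra to its enveloping algebra.

\begin{prop}\label{prop:sym}
Let $\q$ be any finite-dimensional Lie algebra, and let $A$ be local with $\dim A>1$.
Then $\varpi\big(H^a[-1]\big)\in\z(\wh\q_A)$ for all $H\in\Sr(\q)^\q$ and $a\in A$.
\end{prop}

\begin{proof}
Take bases $a_j$ and $a^j$ of $A$ with $\epsilon(a_ia^j)=\delta_{ij}$ and put $e=\sum_ja_ja^j$.
The trace of multiplication by $b\in A$ equals $\epsilon(be)$. It vanishes on the maximal
ideal, so $e$ annihilates this ideal. As the ideal is nonzero, $e$ is not invertible and so
belongs to it. Therefore
\[
e^2=0.
\]
If $\kappa$ is the critical form of $\q$, then that of $\q_A$ takes the value
$\kappa(x,y)\,\epsilon(abe)$ on $xa$ and $yb$. For $y\in\q$ set
$\wt y[r]=\sum_j(ya_j)[r]\ot a^j$. These are $A$-linear operators on $V_\cri(\q_A)\ot A$, and
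\begin{equation}\label{tilde}
\begin{aligned}
\big[(xb)[r],\wt y[s]\big]&=b\,\Big(\wt{[x,y]}[r+s]+r\,\delta_{r,-s}\,\kappa(x,y)\,e\Big),\\
\big[\wt x[r],\wt y[s]\big]&=e\,\wt{[x,y]}[r+s].
\end{aligned}
\end{equation}
The first relation follows from $\sum_jba_j\ot a^j=\sum_ja_j\ot ba^j$, and the second
follows from the first.

We may assume that $H$ is homogeneous of degree $m\geqslant1$, and write $H=\sum_yy^m$, summed
over a finite family of elements $y\in\q$. Put $\Theta=\sum_y\wt y[-1]^m\vac$. Then
$\varpi\big(H^a[-1]\big)=(1\ot\epsilon)(a\Theta)$, so we must show that $(xb)[r]\,\Theta=0$
for $r\geqslant0$. For $r=0$ this holds because $\varpi$ is $\q_A$-equivariant.
For $r\geqslant1$ put $Y=\wt y[-1]$, $X_0=(xb)[r]$ and $X_{k+1}=[X_k,Y]$, so that
$X_0Y^m=\sum_k\binom mkY^{m-k}X_k$. By \eqref{tilde},
\[
X_1=b\,\wt{[x,y]}[r-1]+\delta_{r1}\,\kappa(x,y)\,be,\qquad
X_2=be\,\wt{[[x,y],y]}[r-2],\qquad X_3=0.
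\]
If $r\geqslant2$, all $X_k$ annihilate $\vac$. If $r=1$, each surviving term contains the
factor $e$, and after multiplication by $e$ the operators $\wt y[-1]$ commute with each other.
So it suffices to verify that
\begin{equation}\label{oneloop}
\sum_y\Big(2\,\kappa(x,y)\,y^{m-1}+(m-1)\,[[x,y],y]\,y^{m-2}\Big)=0
\end{equation}
in $\Sr(\q)$. Let $x_k$ be a basis of $\q$. Since $H$ is invariant,
$\sum_y[[x,x_k],y]\,y^{m-1}=0$. Apply $\partial/\partial x_k$ and sum over $k$.
The trace of the map $z\mapsto[[x,z],y]$ is $2\kappa(x,y)$, so the result is \eqref{oneloop}.
\end{proof}

\begin{remark}
The relation $e^2=0$ plays the same role as the commutativity of the ideal $\g\,v^\ell$ in
\cite[Proposition~4.1]{m}. For $A=\CC$ the statement fails already for simple Lie algebras; see
\cite{y}.
\qed
\end{remark}

\section{Polarizations and obstructions}
\label{sec:obs}

In this section $\q$ is an arbitrary finite-dimensional Lie algebra. A {\em polarization}
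of $\xi\in\q^*$ is a subalgebra $\p$ which is a maximal isotropic subspace for the form
$\langle\xi,[x,y]\rangle$. If $\p$ is solvable, the composition factors of a
finite-dimensional $\p$-module are given by linear forms on $\p$, called its weights.
We call $\p$ {\em balanced} if it is solvable and the nonzero weights of $\q/\p$ are the
negatives of the nonzero weights of $\p$, counted with multiplicities. The next lemma follows
the usual inductive construction of polarizations, as in \cite[Sec.~1.12]{d}, while keeping
track of the weights.

\begin{lem}\label{lem:pol}
The points which have a balanced polarization form a Zariski dense subset of $\q^*$.
\end{lem}

\begin{proof}
Call such points good. They form a set stable under nonzero scalars and under automorphisms of $\q$.
We use induction on $\dim\q$. If $\q$ is reductive, a regular semisimple point is polarized
by a Borel subalgebra, which is balanced.

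Suppose that $\q$ has an abelian ideal $\agot$ which is not central or has dimension at least two.
Take a nonzero $\lambda\in\agot^*$ with $\dim\q\lambda$ maximal, and let $\q'\supset\agot$ be its
stabilizer. Then $\agot_0=\ker\lambda$ is an ideal of $\q'$, and $\q''=\q'/\agot_0$ has
smaller dimension than $\q$. An extension $\xi\in\q^*$ of $\lambda$ induces a form $\xi''$ on
$\q''$. These forms fill an affine hyperplane not containing $0$. By induction and scaling,
$\xi''$ has a balanced polarization $\p''$ for a dense set of extensions $\xi$.
Since $\lambda$ ranges over a dense open set, it is enough to show that the preimage
$\p\subset\q'$ of $\p''$ is a balanced polarization of $\xi$.

The subalgebra $\p$ is solvable and isotropic, and it contains $\agot$ because $\agot/\agot_0$ is
central in $\q''$. An element orthogonal to $\p$ is orthogonal to $\agot$, so it lies in $\q'$ and
then in $\p$. Thus $\p$ is a polarization. It remains to compare the weights of $\agot_0$
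with those of $\q/\q'\cong\q\lambda\subset\agot^*$. The algebra $\q'$ acts trivially on
$\agot/\agot_0$. It also acts trivially on $\agot^*/\q\lambda$: if $x\in\q'$ and
$x\nu\notin\q\lambda$, then $\dim\q(\lambda+s\nu)>\dim\q\lambda$ for generic $s\in\CC$.
Hence the nonzero weights of $\agot_0$ and $\q/\q'$ are those of $\agot$ and $\agot^*$,
respectively, as required.

Now suppose that all abelian ideals are central and at most one-dimensional, and let $\n$ be the
largest nilpotent ideal. If $\n$ is abelian, it is central and $\q$ is reductive. Otherwise
the center of $\n$ is a line $\CC z$, central in $\q$. The nilpotency class of $\n$ is two, for
otherwise the next to last nonzero term of its lower central series would be an abelian ideal
of dimension at least two. So $\n=E\oplus\CC z$ is a Heisenberg algebra, with $E$ a symplectic space.
Then $\q=\lgot\oplus E$, where the subalgebra $\lgot=\{x\mid[x,E]\subset E\}$ contains $z$ and
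preserves the symplectic form. Every $\xi$ with $\xi(z)\ne0$ is conjugate under $\exp\ad E$
to a form vanishing on $E$. By induction, it suffices to show that such a form is good when
its restriction to $\lgot$ has a balanced polarization $\p'$. By Lie's theorem $\p'$ preserves
a Lagrangian subspace $L\subset E$, and $\p'\oplus L$ is a solvable polarization.
It is balanced because $L$ acts nilpotently and $E/L\cong L^*$ as $\p'$-modules.
\end{proof}

Suppose that $w\in V_\cri(\q)$ satisfies $\q[t]\,w\subset V_{\leqslant d}$ for some
$d\geqslant0$. For $X\in\q[[t]]$ let $c(X)\in\Sc^d$ be the class of $Xw$.
Then $c$ is a $1$-cocycle of $\q[[t]]$. We call it the {\em obstruction} of $w$ in degree $d$.

\begin{prop}\label{prop:obs}
Let $c$ be an obstruction. If $\xi\in\q^*[[t]]$ has a regular constant term and
$X\in\q[[t]]$ satisfies $(\ad^*X)\xi=0$, then $c(X)(\xi)=0$.
\end{prop}

\begin{proof}
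The pairs $(\xi,X)$ in question are the arcs in the total space of the bundle of stabilizers over
the regular set. This space is smooth and irreducible, and $c(X)(\xi)$ is a polynomial in finitely
many coefficients of the arc. So it is enough to treat the arcs with $\xi(0)$ in some dense open
subset of $\q^*$. Put $N=\dim\q$ and $p=(N+\ind\q)/2$, the dimension of a polarization of
a regular point.

\medskip\noindent
{\em Step 1. Polarizations along arcs.}
Consider the tuples formed by a regular point $\xi$ and a basis $e_1,\dots,e_N$ of $\q$ with
the following properties. The span $\p$ of $e_1,\dots,e_p$ satisfies
$\langle\xi,[\p,\p]\rangle=0$. For $X\in\p$ the matrix $L_X$ of $\ad X$ in this basis is upper
triangular, with diagonal entries $\chi_1(X),\dots,\chi_N(X)$. Finally, the sequence
$\chi_1,\dots,\chi_p$ is a permutation of $-\chi_{p+1},\dots,-\chi_N,0,\dots,0$.
These tuples form an algebraic variety. By Lemma~\ref{lem:pol} and Lie's theorem, one of
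its irreducible components dominates $\q^*$, and on it the permutation can be taken fixed.
By generic smoothness, every $\xi\in\q^*[[t]]$ whose constant term lies in a suitable
dense open set lifts to an arc in this component.

Fix such a $\xi$ and a lift. We now have a $\CC[[t]]$-basis $e_1,\dots,e_N$ of $\q[[t]]$ with all
the listed properties. From now on $\p$ is the $\CC[[t]]$-span of $e_1,\dots,e_p$, and $\Pg$ is
their $\CC((t))$-span. Both are Lie algebras. As $\Pg$ is maximal isotropic over $\CC((t))$,
the stabilizer of $\xi$ in $\q[[t]]$ is contained in $\Pg\cap\q[[t]]=\p$.

Let $g$ be the matrix expressing the $e_i$ in a constant basis, so that $\ad X=gL_Xg^{-1}$
for $X\in\Pg$. Then
\[
\tr\big((\ad X)'\ad Y\big)=\tr(L_X'L^{}_Y)+\tr\big(g^{-1}g'L_{[X,Y]}\big),\qquad X,Y\in\Pg.
\]
The first term equals $\sum_{j\leqslant N}\chi_j(X)'\chi_j(Y)$, which is twice the sum over
$j\leqslant p$. Hence
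\begin{equation}\label{cocy}
\Res\kappa_\cri(X',Y)=-\gamma(X,Y)+\lambda\big([X,Y]\big),
\end{equation}
where
\[
\gamma(X,Y)=\Res\sum_{j=1}^p\chi_j(X)'\chi_j(Y),\qquad
\lambda(X)=-\tfrac12\Res\tr\big(g^{-1}g'L_X\big).
\]
Introduce a variable $u$ and define operators on $V_\cri(\q)[u]$ by
\[
\pi(X)=X+\lambda(X)-u\Res\langle\xi,X\rangle,\qquad X\in\Pg.
\]
We have $\pi(X)=X$ for $X\in\p$, and \eqref{cocy} gives
$[\pi(X),\pi(Y)]=\pi([X,Y])-\gamma(X,Y)$.

\medskip\noindent
{\em Step 2. The semi-infinite complex.}
Set $X_\alpha=e_it^r$ for $\alpha=(i,r)$ with $1\leqslant i\leqslant p$ and $r\in\ZZ$, and write
$\alpha\geqslant0$ or $\alpha<0$ according to the sign of $r$. Take the Clifford algebra on odd
generators $\psi(X_\alpha)$ and $\psi^*_\alpha$ whose only nonzero supercommutators are
$[\psi(X_\alpha),\psi^*_\alpha]=1$. Let $\Lambda$ be its Fock module, generated by a vector $1$
annihilated by $\psi(X_\alpha)$ for $\alpha\geqslant0$ and by $\psi^*_\alpha$ for $\alpha<0$.
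By linearity, $\psi(X)$ acts on $\Lambda$ for all $X\in\Pg$. The {\em ghost degree} is $-1$ for
$\psi$ and $1$ for $\psi^*$. The normally ordered sum
\[
\rho(X)=\sum_\alpha{:}\,\psi\big([X,X_\alpha]\big)\,\psi^*_\alpha\,{:}
\]
is the image of the upper left $p\times p$ block of $L_X$ under the level one fermionic
representation of $\wh\gl_p$, whose cocycle on matrices $P,Q$ is $\Res\tr(P'Q)$; see \cite{kac}.
Therefore
\[
[\rho(X),\psi(Y)]=\psi\big([X,Y]\big),\qquad
[\rho(X),\rho(Y)]=\rho\big([X,Y]\big)+\gamma(X,Y).
\]
So $\theta=\pi+\rho$ is a representation of $\Pg$ on $C=V_\cri(\q)[u]\ot\Lambda$. Put
\[
D=\sum_\alpha\pi(X_\alpha)\,\psi^*_\alpha
-\frac12\sum_{\alpha,\beta}{:}\,\psi^*_\alpha\,\psi^*_\beta\,\psi\big([X_\alpha,X_\beta]\big)\,{:}\,.
\]
Since $[t^r\p,t^s\p]\subset t^{r+s}\p$, these sums are finite on each vector.
Taking supercommutators we get $[D,\psi(X)]=\theta(X)$.

We recall the standard argument for $D^2=0$; cf.~\cite[Sec.~3.8]{bd}. An operator of positive
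ghost degree which supercommutes with all $\psi(Y)$ is zero. Indeed, $C$ is the union over $M$ of
the subspaces annihilated by $\psi(t^M\p)$. The operator preserves each of them, and so kills its
component of top ghost degree, which generates the subspace under the $\psi(Y)$.
As $\theta$ is a representation, this applies to $[\theta(X),D]$. It then applies to $D^2$, because
$[D^2,\psi(X)]=[D,\theta(X)]=0$.

The cubic part of $D$ annihilates $1\in\Lambda$, since $\p$ is a subalgebra. Hence
\begin{equation}\label{dw}
D\big(u^k\vac\ot1\big)=0,\qquad
D(w\ot1)=\sum_{\alpha\geqslant0}X_\alpha w\ot\psi^*_\alpha1.
\end{equation}

\medskip\noindent
{\em Step 3. The classical limit.}
Extend the filtration of the vacuum module to a filtration $C_{\leqslant k}$ of $C$, giving
degree $1$ to $u$ and to $\psi(X_\alpha)$ with $\alpha<0$, and degree $0$ to $\psi^*_\alpha$ with
$\alpha\geqslant0$. Then $D$ preserves the filtration, and
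\[
\gr C=\Sc[u]\ot\textstyle\bigwedge(\Pg/\p)\ot\bigwedge\p^*,
\]
where $\p^*$ is the continuous dual. The terms $\pi(X_\alpha)\psi^*_\alpha$ with $\alpha<0$ induce
the Koszul differential of the linearly independent linear forms
$X_\alpha-u\Res\langle\xi,X_\alpha\rangle$ in $\Sc[u]$. The remaining terms induce the
Chevalley--Eilenberg differential of $\p$ with coefficients in this Koszul complex.
The Koszul complex resolves the algebra $R$ of polynomial functions on
\[
\{(u,\eta)\in\CC\times\q^*[[t]]\mid\eta\in u\,\xi+\p^\perp\},
\]
where $\p^\perp$ is the annihilator of $\p$ for the $\CC[[t]]$-valued pairing. It has finite length
in each filtration degree. Thus the projection of $\gr C$ to the cochain complex
$R\ot\bigwedge\p^*$ is a quasi-isomorphism.

We claim that $R^\p=\CC[u]$. If $\eta\in\xi+\p^\perp$ and $\eta(0)$ is regular, then $\p/t\p$ is
a polarization of $\eta(0)$. So the map $\p\to\p^\perp$ given by $X\mapsto(\ad^*X)\eta$ is surjective
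modulo $t$, and hence surjective. Such $\eta$ form a dense open subset of $\xi+\p^\perp$, so
an invariant is constant on the hyperplane $u=1$. If it is homogeneous, it is a multiple of
a power of $u$. We conclude that the cohomology of $\gr C$ in ghost degree $0$ is $\CC[u]$.

\medskip\noindent
{\em Step 4. The obstruction.}
By \eqref{dw} we have $D(w\ot1)\in C_{\leqslant d}$. Suppose that $w'\in C_{\leqslant k}$ has ghost
degree $0$, that $Dw'=D(w\ot1)$ and that $k>d$. Then the class of $w'$ in $\gr_kC$ is a cocycle.
By Step~3, subtracting from $w'$ a multiple of $u^k\vac\ot1$ and an element of the image of $D$
brings it to $C_{\leqslant k-1}$. This does not change $Dw'$. Starting with $w\ot1$ we thus arrive
at $w'\in C_{\leqslant d}$. Project the relation $D(w\ot1)=Dw'$ to $\gr_dC$ and then to
$R\ot\p^*$. By \eqref{dw}, we obtain $f\in R$ such that the image of $c(X)$ in $R$ equals
$X\cdot f$ for all $X\in\p$. If $X$ stabilizes $\xi$, then $X\in\p$ and $X\cdot f$ vanishes at the
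point $(1,\xi)$. Hence $c(X)(\xi)=0$.
\end{proof}

\section{Generators of the center}
\label{sec:center}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $\q$ satisfy {\rm (P)} and let $A$ be a commutative Frobenius algebra. Suppose that at least
one of the following conditions holds:
\begin{itemize}
\item[\rm(a)] no local factor of $A$ is isomorphic to $\CC$;
\item[\rm(b)] $\q$ has the codim-$3$ property.
\end{itemize}
Then the Lie algebra $\q_A$ satisfies \eqref{grz}. There are elements $S_i^a\in\z(\wh\q_A)$ with
symbols $H_i^a[-1]$, where $1\leqslant i\leqslant n$ and $a$ runs over a basis of $A$, and any such
elements form a complete set of Segal--Sugawara vectors. In case {\rm (a)} one can take
$S_i^a=\varpi\big(H_i^a[-1]\big)$.
\end{thm}

\begin{proof}
The symbol of a Segal--Sugawara vector is a $\q_A[t]$-invariant. By Lemma~\ref{lem:curr} and
Corollary~\ref{cor:jets}, the symbols $T^sH_i^a[-1]$ of the $T^sS_i^a$ freely generate the algebra of
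these invariants. So all claims follow, by induction on the filtration degree, once the $S_i^a$ are
known to exist. In case (a) they are provided by Proposition~\ref{prop:sym}, applied to each local
factor of $A$.

In case (b) the Lie algebra $\q_A$ also satisfies (P) and has the codim-3 property, so we may take
$A=\CC$. Let $P\in\Sc^m$ be a nonzero invariant and let $w\in V_{\leqslant m}$ have the symbol $P$.
Then $\q[t]\,w\subset V_{\leqslant m-1}$. Suppose that $\q[t]\,w\subset V_{\leqslant d}$ with
$0\leqslant d<m$, and let $c$ be the obstruction. For large $M$ it vanishes on $t^M\q[[t]]$ and takes
values in $\Sc_M$. It is then a cocycle of $\q_B$ with values in $\Sr(\q_B)$, where
$B=\CC[t]/(t^M)$. By Lemma~\ref{lem:curr}, the algebra $\q_B$ satisfies (P) and has the codim-3
property.

If $\xi\in\q^*[[t]]$ has a regular constant term, the stabilizer of its image in $\q_B^*$ is spanned
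by the images of the elements $t^j\,dH_i(\xi)$, and these stabilize $\xi$ itself. So
Proposition~\ref{prop:obs} shows that $c$ satisfies the hypothesis of Proposition~\ref{prop:cob}.
Hence $c(X)=X\cdot f$ for some $f$, which we may take in $\Sc^d$. Subtracting a lift of $f$ from $w$
does not change its symbol and gives $\q[t]\,w\subset V_{\leqslant d-1}$. After at most $m$ steps we
get $\q[t]\,w=0$.
\end{proof}

Condition (a) covers all Takiff algebras $\q_\ell$ with $\ell\geqslant1$ and their versions with
several variables. Condition (b) with $A=\CC$ and $\q$ simple is the case of \cite{ff}.

Now let $\g$ be simple, with basic invariants $H_1,\dots,H_n$, and identify $\g^*$ with $\g$ by an
invariant form $\langle\ ,\ \rangle$. By Schur's lemma, an invariant form on $\g_A$ is the product of
$\langle\ ,\ \rangle$ and a bilinear form on $A$. Invariance forces the latter to depend only
on the product of its arguments. Thus every level for $\g_A$ can be written as
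\begin{equation}\label{level}
\kappa(xa,ya')=\kappa_\cri(xa,ya')+\langle x,y\rangle\,\epsilon(b\,aa')
\end{equation}
for a unique $b\in A$.

\begin{thm}\label{thm:level}
Let $\kappa$ be the level \eqref{level} and let $I=\{a\in A\mid ab=0\}$. Then
$\z_\kappa(\wh\g_A)$ has a complete set of $n\dim I$ Segal--Sugawara vectors. Their symbols are
$H_i^a[-1]$, where $1\leqslant i\leqslant n$ and $a$ runs over a basis of $I$.
\end{thm}

\begin{proof}
To construct the vectors we may assume that $A$ is local. If $A=\CC$, then either $I=0$ or the level
is critical and Theorem~\ref{thm:main} applies. Otherwise take $\varpi\big(H_i^a[-1]\big)$ with
$a\in I$. By \eqref{dha} this vector lies in $\U\big(t^{-1}(\g\ot I)[t^{-1}]\big)$. As $\g\ot I$ is
an ideal, the action of $\g_A[t]$ on this subspace involves only the values of $\kappa$ on
$\g_A\times(\g\ot I)$. These agree with the values of $\kappa_\cri$, so the vector is central by
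Proposition~\ref{prop:sym}.

It remains to show that the symbol $P\in\Sc^m$ of any $w\in\z_\kappa(\wh\g_A)$ is a polynomial in the
$T^sH_i^a[-1]$ with $a\in I$. By Lemma~\ref{lem:curr} and Corollary~\ref{cor:jets},
\[
P(\xi)=\Phi\big(H_1(\xi),\dots,H_n(\xi)\big),\qquad\xi\in\g_A[[t]],
\]
for a polynomial function $\Phi$ on $A[[t]]^n$. Identify the vacuum modules at the levels $\kappa$
and $\kappa_\cri$ with $\U\big(t^{-1}\g_A[t^{-1}]\big)$. Commuting $X\in\g_A[[t]]$ through a monomial
$Y_1\dots Y_m$, we see that the two actions of $X$ on it differ by
\[
\sum_{j=1}^m\Res\epsilon\big(b\,\langle X',Y_j\rangle\big)\,Y_1\dots Y_{j-1}Y_{j+1}\dots Y_m
\]
modulo $V_{\leqslant m-2}$. Hence at the critical level $Xw\in V_{\leqslant m-1}$, and the
obstruction of $w$ takes $X$ to minus the derivative of $P$ in the direction $bX'$.

Let $\h\subset\g$ be a Cartan subalgebra. Take $\xi\in\h_A[[t]]$ such that $\xi(0)$ is regular modulo
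each maximal ideal of $A$. Every $X\in\h_A[[t]]$ stabilizes $\xi$. So by
Proposition~\ref{prop:obs}, applied to $\g_A$, the differential of $P$ at $\xi$ vanishes on
$b\,\h_A[[t]]$. The map $(H_1,\dots,H_n):\h\to\CC^n$ is \'etale at the regular points. Therefore
its differential at $\xi$ is an isomorphism of $A[[t]]$-modules $\h_A[[t]]\to A[[t]]^n$, and the
images of the points $\xi$ are dense modulo every power of $t$. It follows that $\Phi$ is invariant
under translations by $b\,A[[t]]^n$. Since $I$ is the orthogonal complement of $bA$, this means that
$P$ is a polynomial in the coefficients of the series $\epsilon\big(aH_i(\xi)\big)$ with $a\in I$.
\end{proof}

\begin{example}
The levels for $\g_\ell$ are given by $\kappa(xv^i,yv^j)=k_{i+j}\langle x,y\rangle$, where
$k_r=0$ for $r>\ell$. Normalize $\langle\ ,\ \rangle$ as the Killing form divided by $2h^\vee$.
The critical values are $k_0=-(\ell+1)h^\vee$ and $k_1=\dots=k_\ell=0$. If $r$ is the largest index
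for which $k_r$ is not critical, then $I=(v^{r+1})$, and a complete set consists of $(\ell-r)\,n$
vectors.
\qed
\end{example}

For a Lie algebra $\agot$ and $\mu\in\agot^*$, the {\em Mishchenko--Fomenko subalgebra} of
$\Sr(\agot)$ is generated by the coefficients of the powers of $u$ in $G(u\xi+\mu)$, for all
$G\in\Sr(\agot)^\agot$. Vinberg's problem asks for a commutative subalgebra of $\U(\agot)$ with this
associated graded algebra. We apply Rybnikov's method~\cite{r}, in the same way as in \cite{ap}.

\begin{cor}\label{cor:vin}
In the setting of Theorem~\ref{thm:main}, let $\q$ be algebraic and have the codim-$2$ property.
Then Vinberg's problem for $\q_A$ has a solution for every regular $\mu\in\q_A^*$. In case {\rm (b)}
the solution is a maximal commutative subalgebra of $\U(\q_A)$. In particular, this applies to
$\g_\ell$ for all simple $\g$ and all $\ell$.
\end{cor}

\begin{proof}
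Lemmas~\ref{lem:basic}(ii) and \ref{lem:curr} allow us to apply \cite[Theorem~3.2]{py:as} to $\q_A$.
It states that the coefficients of $u^k$ in $H_i^a(u\xi+\mu)$ with $1\leqslant k\leqslant\deg H_i$
freely generate the Mishchenko--Fomenko subalgebra, and that under the codim-3 property this
subalgebra is maximal Poisson commutative. The center is graded by the degree in $t$, so we may take
$S_i^a$ homogeneous of degree $-\deg H_i$ in $t$. Apply the homomorphism
\[
\U\big(t^{-1}\q_A[t^{-1}]\big)\to\U(\q_A)[u],\qquad x[-r]\mapsto x\,u^r+\delta_{r1}\,\mu(x).
\]
It intertwines $T$ with $u^2\,d/du$. Hence the images of the $S_i^a$ and all their derivatives
in $u$ commute, and so do all their coefficients. The coefficient of $u^k$ in the image of $S_i^a$
has degree at most $k$, and its class in $\Sr^k(\q_A)$ is the coefficient of $u^k$ in
$H_i^a(u\xi+\mu)$. These classes are algebraically independent, and both claims follow.
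\end{proof}

\section{An invariant with no Segal--Sugawara vector}
\label{sec:counter}

Let $\Dc$ be the algebra of polynomial differential operators on $\CC^3\oplus\CC^3$, and let
$W\subset\Dc$ be the $12$-dimensional span of the coordinates and the partial derivatives. Define a
Lie algebra homomorphism $\varphi:\gl_3\oplus\gl_3\to\Dc$ on each summand by
$E_{ij}\mapsto y_i\,\partial/\partial y_j+\delta_{ij}/2$, where the $y_i$ are the coordinates on the
corresponding copy of $\CC^3$. Put
\[
\s=\sll_3\oplus\sll_3\oplus\CC h,\qquad h=(1,-2)\in\gl_3\oplus\gl_3,
\]
and consider the $30$-dimensional Lie algebra
\begin{equation}\label{qex}
\q=\s\ltimes(W\oplus\CC z).
\end{equation}
Here $z$ is central, $[w,w']=(ww'-w'w)\,z$ and $[x,w]=[\varphi(x),w]$ for $x\in\s$ and $w,w'\in W$.
It is graded by the {\em charge}, equal to $0$ on $\s$, to $1$ on $W$ and to $2$ on $z$.

Let $s_1,s_2\in\Dc$ be the images of the two identity matrices. On the polynomials of degree $k$ in
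three variables, the image of the identity matrix acts as $s=k+3/2$. The Harish-Chandra parameter
of this $\sll_3$-module is
\[
(l_1,l_2,l_3)=\Big(\frac{2s}{3},\,-\frac s3+\frac12,\,-\frac s3-\frac12\Big).
\]
So the Casimir elements $C_2$ and $C_3$ of $\sll_3$ with the Harish-Chandra images
$\frac32\sum l_i^2-\frac34$ and $\frac{27}{2}\,l_1l_2l_3$ act as $s^2$ and $s^3-\frac94s$.
Mark their copies in the two summands $\sll_3$ by superscripts, and set
\[
\wh F=C_3^{(1)}-8\,C_3^{(2)}-\tfrac32\,h\big(C_2^{(1)}+4\,C_2^{(2)}\big)+\tfrac12\,h^3.
\]
Let $F\in\Sr^3(\s)^\s$ be the symbol of $\wh F$, and let $\ol\varphi:\Sr(\s)\to\Sr(W)$ be the
homomorphism which takes $x\in\s$ to the quadratic symbol of $\varphi(x)$.

\begin{lem}\label{lem:weyl}
We have $\ol\varphi(F)=0$, but no central element of $\U(\s)$ with the symbol $F$ is annihilated
by $\varphi$.
\end{lem}

\begin{proof}
We have $\varphi(h)=s_1-2s_2$. The identity
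$a^3-b^3=\frac32(a-b)(a^2+b^2)-\frac12(a-b)^3$ with $a=s_1$ and $b=2s_2$ gives
\[
\varphi(\wh F)=-\tfrac94\,(s_1-8s_2).
\]
This has degree less than $6$ in $W$, so $\ol\varphi(F)=0$. Any central element with the symbol $F$
differs from $\wh F$ by a linear combination of $1$, $h$, $h^2$, $C_2^{(1)}$ and $C_2^{(2)}$. Their
images are $1$, $s_1-2s_2$, $(s_1-2s_2)^2$, $s_1^2$ and $s_2^2$, whose span does not contain
$s_1-8s_2$.
\end{proof}

The elements $zx-\ol\varphi(x)\in\Sr^2(\q)$ with $x\in\s$ are invariant under $W\oplus\CC z$ and
depend $\s$-equivariantly on $x$. Substituting them for $x$ in $F$ gives a $\q$-invariant, which is
divisible by $z$ by the lemma. Thus
\[
H=z^{-1}F\big(zx-\ol\varphi(x)\big)
\]
is an element of $\Sr(\q)^\q$ of degree $5$ and charge $4$. In particular, $H[-1]\in\Sc^{\q[t]}$.

\begin{thm}\label{thm:counter}
The Lie algebra \eqref{qex} has the codim-$3$ property. For no level $\kappa$ is $H[-1]$ the symbol
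of an element of $\z_\kappa(\wh\q)$. In particular, \eqref{grz} fails for $\q$.
\end{thm}

\begin{proof}
We start with the second claim. Every level $\kappa$ has $W\oplus\CC z$ in its kernel. Indeed,
invariance under $[\s,\s]$ gives $\kappa(\s\oplus\CC z,W)=0$ and $\kappa([\s,\s],z)=0$. The identity
$\kappa([x,w],w')=\kappa(x,[w,w'])$ then gives first $\kappa(W,W)=0$ and next
$\kappa(\s\oplus\CC z,z)=0$. So $\wh\q$ is graded by the charge as well as by the degree in $t$.
Suppose that $S\in\z_\kappa(\wh\q)$ has the symbol $H[-1]$. We may assume that $S$ has charge $4$
and degree $-5$ in $t$.

Call the sum of the two gradings the {\em height}. The part of $\wh\q$ of height zero is
\[
\s[0]\oplus W[-1]\oplus\CC z[-2]\oplus\CC K\cong\q\oplus\CC K.
\]
Given a $\q$-module $E$, let $K$ act on it by $1$ and the elements of positive height by $0$, and let
$M(E)$ be the induced $\wh\q$-module. Its heights are nonpositive and its part of height zero is $E$.
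In particular, it is a smooth module, and so a module over the vertex algebra $V_\kappa(\q)$. The
residue $S_{(0)}$ of the field of $S$ has degree $-4$ in $t$. It thus has height zero and
preserves $E$. Taking $E=\U(\q)$ we obtain an element
\[
Z=S_{(0)}\cdot1\in\U(\q)
\]
of charge $4$. By functoriality, $S_{(0)}$ acts as $Z$ on every $E$. We need three properties of $Z$.

First, $Z$ is central, because $S_{(0)}$ commutes with $\wh\q$. Second, $Z$ annihilates every
$\s$-invariant vector of every module $E$. Indeed, such a vector is annihilated by $\q[t]$ in $M(E)$,
so it is the image of $\vac$ under a homomorphism, while $S_{(0)}\vac=0$. Third, $Z$ has the symbol
$H$. To see this, note that a product of $k$ homogeneous elements of $\wh\q$ of total height zero
takes $1$ to an element of $\U(\q)$ of degree at most $k$, and of degree less than $k$ unless all
factors have height zero. So only the monomials $x_1[-1]\dots x_5[-1]$ of $S$, with each $x_i\in\q$
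of definite charge, contribute in degree $5$. The residue for such a monomial is the sum of the
normally ordered products of $x_1[r_1],\dots,x_5[r_5]$ with $r_1+\dots+r_5=-4$. Exactly one of them
has all factors of height zero, and it contributes $x_1\dots x_5$ to the symbol.

The assignments $x\mapsto x\ot1+1\ot\varphi(x)$ for $x\in\s$ and $w\mapsto1\ot w$ for $w\in W$ define
an isomorphism
\[
\U(\q)/(z-1)\to\U(\s)\ot\Dc.
\]
The center of $\Dc$ is $\CC$, so $Z$ goes to $C\ot1$ with $C$ central in $\U(\s)$. Filter both sides
by giving degree $2$ to $\s$ and degree $1$ to $W$. A monomial of charge $4$ with $k$ factors then has
degree $2k-4$. So the image of $Z$ has degree $6$, and its top component is the image of
$F\big(x-\ol\varphi(x)\big)$, which is $F\ot1$. Hence $C$ has the symbol $F$.

Now take $E=\Dc$, where $z$ acts by $1$, the space $W$ acts by left multiplication, and $x\in\s$ acts
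by the commutator with $\varphi(x)$. Then $x\ot1$ acts as right multiplication by $-\varphi(x)$. The
vector $1\in\Dc$ is $\s$-invariant, so
\[
0=Z\cdot1=\varphi(C^*),
\]
where $C^*$ is the image of $C$ under the antipode. But $-C^*$ is central with the symbol $F$, which
contradicts Lemma~\ref{lem:weyl}.

Finally, we check the codim-3 property. The functions $x-\ol\varphi(x)/z$ identify the Poisson
variety $\{z\ne0\}\subset\q^*$ with the product of $\s^*$ and the regular set of the Heisenberg
algebra. So $\ind\q=6$, and the singular points with $z\ne0$ have codimension three. For $\xi$ in the
hyperplane $z=0$, let $\eta$ be its restriction to $W$, let $\mathfrak k\subset\s$ be the stabilizer
of $\eta$, and let $\zeta$ be the restriction of $\xi$ to $\mathfrak k$. The usual calculation for
semidirect products gives
\[
\dim\q^\xi=1+\codim\s\eta+\dim\mathfrak k^\zeta.
\]
The point $\eta$ consists of two pairs, each formed by a vector and a covector of $\CC^3$, with
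pairings $\sigma_1$ and $\sigma_2$. Discarding a subset of codimension two, we may assume that all four
are nonzero and that $(\sigma_1,\sigma_2)\ne(0,0)$. Then $\codim\s\eta=2$. The stabilizer of the
$i$-th pair in $\gl_3$ is isomorphic to $\gl_2$ if $\sigma_i\ne0$, and to the span of
$E_{12},E_{13},E_{22},E_{23}$ otherwise. Both have index $2$. The algebra $\mathfrak k$ is isomorphic
to the direct sum of $\sll_2$ and one of these two. So it has index $3$, and it is reductive when
$\sigma_1\sigma_2\ne0$. Thus the singular points over $\eta$ have positive codimension in all cases, and
codimension three if $\sigma_1\sigma_2\ne0$. They therefore have codimension at least two in the
hyperplane $z=0$.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:sym}, all invariants $H^a[-1]$ of the Takiff algebras $\q_\ell$ with
$\ell\geqslant1$ associated with this $H$ do lift to Segal--Sugawara vectors. So the failure
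for $H$ is special to $\ell=0$.
\qed
\end{remark}

\end{document}
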